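\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[Twisting along annuli and a second surgery]
{Knots obtained by twisting along annuli and the problem of a second common surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kegel and Piccirillo asked whether infinitely many knots in $S^3$ can have several Dehn surgeries in common. The standard way to obtain one common surgery is to twist along annuli that are present both before and after the surgery. We prove that a family obtained in this way from a hyperbolic link, using any number of annuli and disks, has no infinite subfamily with a second common surgery, provided that the two slopes are nonzero. The main step is to show that the homology classes whose Thurston norm is killed by different Dehn fillings of one cusp are linearly independent. This is a partial answer: we do not settle the question for arbitrary families of knots.
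\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot in $S^3$ need not be determined by one of its Dehn surgeries. For every rational slope there are two distinct knots with the same surgery \cite{HPW}, and for every integer slope there are infinitely many \cite{AJLO}. Much less is known when two or more surgeries are prescribed. Kegel and Piccirillo \cite{KP} found pairs of knots with four surgeries in common, and at the end of their paper they raise the following problem.

\begin{prob}\label{prob:KP}
Is there an infinite family of distinct knots with several common surgeries?
\end{prob}

The first infinite family with one common surgery is due to Osoinach \cite{Osoinach}. He twists a knot along an annulus whose boundary curves cobound a second annulus in the surgered manifold. Other slopes were obtained by this method in \cite{Teragaito}, \cite{BGL} and \cite[Section 2]{AJLO}. It is natural to attack Problem~\ref{prob:KP} by using many curves at once, since they might be paired up by annuli in a different pattern in each surgered manifold. The following definition allows for all such patterns.

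\begin{defn}\label{def:twist}
Let $K\cup L_1\cup\dots\cup L_m$ be a hyperbolic link in $S^3$, where $m\ge1$. Let $N$ be its exterior, with boundary tori $T,T_1,\dots,T_m$. For a slope $\delta$ on $T$, let $N(\delta)$ be the Dehn filling of $N$ along $\delta$, so that $\partial N(\delta)=T_1\cup\dots\cup T_m$.

For each $i$ choose a slope $\sigma_i$ on $T_i$ other than the meridian $\mu_i$, and an integer $a_i\neq0$. Let $\tau$ be the homeomorphism of $T_1\cup\dots\cup T_m$ which on $T_i$ is the $a_i$-th power of the Dehn twist along $\sigma_i$. We call $\delta$ a \emph{twisting slope} if $\tau$ extends to a homeomorphism of $N(\delta)$. Finally, let $M_n$ be the result of filling each $T_i\subset\partial N$ along $\tau^n(\mu_i)$.
\end{defn}

If $\delta$ is a twisting slope, then $M_n(\delta)\cong M_0(\delta)$ for every $n$. Suppose that the meridian $\infty$ of $K$ and another slope $r$ are both twisting slopes. Then $M_n$ is the exterior of a knot $K_n\subset S^3$, and the $r$-surgery on $K$ is a surgery on every $K_n$. By Thurston's Dehn surgery theorem \cite{ThurstonNotes}, infinitely many of the $K_n$ are distinct. Osoinach's construction has $m=2$.

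Our main result says that there is never a second common surgery, as long as slope $0$ is not involved.

\begin{thm}\label{thm:main}
Suppose that $\infty$ and $r\in\Q\setminus\{0\}$ are twisting slopes. Let $Y$ be a rational homology sphere. Then there are only finitely many $n$ such that $M_n(\delta)\cong Y$ for some slope $\delta\notin\{\infty,r\}$.

In particular, no infinite subfamily of $\{K_n\}$ has a second nonzero surgery in common.
\end{thm}

Nothing is assumed here about the homeomorphisms $M_n(\delta)\cong Y$. If we ask that they too come from twisting, then slope $0$ can be allowed once $m\geq 3$.

\begin{thm}\label{thm:three}
If $m\ge3$, then there are at most two twisting slopes.
\end{thm}

These theorems fall short of solving Problem~\ref{prob:KP}. They say nothing about families of unbounded volume, nor about families of bounded volume whose common surgery is not explained by a twisting slope; see Remark~\ref{rem:limits}.

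In Section~\ref{sec:norm}, we show that the null spaces of the Thurston norms of the different fillings of a cusp are linearly independent (Theorem~\ref{thm:independent}). We deduce this from a theorem of Gabai \cite{Gabai}. Fillings that lower the norm have also been studied by Sela \cite{Sela} and by Baker and Taylor \cite{BT}. In Section~\ref{sec:constant}, we show that a sequence of Dehn fillings that always gives the same manifold forces the existence of a disk or an annulus (Proposition~\ref{prop:constant}). In Section~\ref{sec:proof}, both theorems follow by counting dimensions.

All $3$-manifolds are compact and orientable. Homeomorphisms between filled manifolds need not preserve orientation. We write $\Delta(\alpha,\beta)$ for the distance between two slopes.

\section{Classes of norm zero}\label{sec:norm}

In this section, $N$ is any $3$-manifold whose interior is hyperbolic of finite volume, and $T$ is one of its boundary tori. Homology is taken with rational coefficients. The Thurston norm \cite{ThurstonNorm} on $H_2(N,\partial N)$ is denoted by $x$. Since $N$ is hyperbolic, $x(z)>0$ whenever $z\ne0$.

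Let $V\subset H_2(N,\partial N)$ be the subspace of classes whose boundary has zero component in $H_1(T)$. Fix a slope $\delta$ on $T$. The restriction map
\begin{equation}\label{eq:restrict}
H_2(N(\delta),\partial N(\delta))\longrightarrow H_2(N,\partial N)
\end{equation}
is injective, because a solid torus has no second homology, and its image contains $V$. Thus the Thurston norm of $N(\delta)$ restricts to a seminorm $x_\delta$ on $V$.

\begin{defn}
Set $Z_\delta=\{z\in V \mid x_\delta(z)=0\}$.
\end{defn}

By the triangle inequality, $Z_\delta$ is a subspace, and
\begin{equation}\label{eq:flat}
x_\delta(y+z)=x_\delta(y)\qquad\text{for } y\in V,\ z\in Z_\delta .
\end{equation}
The main result of this section is the following.

\begin{thm}\label{thm:independent}
The subspaces $Z_\delta\subset V$, as $\delta$ ranges over the slopes on $T$, are linearly independent.
\end{thm}

We use Gabai's theorem in the following form.

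\begin{thm}[{\cite[Corollary 2.4]{Gabai}}]\label{thm:Gabai}
Let $S\subset N$ be a Thurston norm minimizing surface disjoint from $T$. Then $S$ is norm minimizing in $N(\delta)$ for every slope $\delta$ on $T$, with at most one exception.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
We first restate Theorem~\ref{thm:Gabai} for homology classes.

\begin{claim}\label{clm:one}
For each $z\in V$, there is at most one slope $\delta$ with $x_\delta(z)\neq x(z)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:one}.}
After scaling, we may assume that $z$ is integral. Take a norm minimizing surface representing $z$, with no sphere or disk components and no inessential boundary curves. Its boundary curves on $T$ sum to zero in $H_1(T)$. So if there are any, two adjacent ones are oppositely oriented. Join these by the annulus between them in $T$, and push that annulus into the interior of $N$. This changes neither the homology class nor the Euler characteristic, and it creates no spheres or disks. Repeating, we obtain a norm minimizing surface disjoint from $T$, to which Theorem~\ref{thm:Gabai} applies.
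\hfill$\square$ (Claim~\ref{clm:one})

\medskip

Now let $\delta_0,\dots,\delta_k$ be distinct slopes, and suppose that
\[
z_0+z_1+\dots+z_k=0,\qquad z_j\in Z_{\delta_j},\qquad z_0\ne0 .
\]
The set $O=\{y\in V\mid x_{\delta_0}(y)<x(y)\}$ is open in $V$ and contains $z_0$. For a class in $O$, the exceptional slope of Claim~\ref{clm:one} is $\delta_0$. Hence
\begin{equation}\label{eq:onO}
x=x_{\delta_j}\quad\text{on }O,\qquad j=1,\dots,k .
\end{equation}
Choose a rational number $0<t<1$ so small that the classes
\[
y_j=z_0+t(z_1+\dots+z_j),\qquad j=0,\dots,k,
\]
all lie in $O$. By \eqref{eq:flat} and \eqref{eq:onO},
\[
x(y_j)=x_{\delta_j}(y_j)=x_{\delta_j}(y_{j-1})=x(y_{j-1}),\qquad j=1,\dots,k .
\]
But $y_0=z_0$ and $y_k=(1-t)z_0$. So $x(z_0)=(1-t)x(z_0)$, which contradicts $x(z_0)>0$.
\end{proof}

\section{Constant sequences of Dehn fillings}\label{sec:constant}

Let $X$ be a connected $3$-manifold whose boundary consists of tori $T_1,\dots,T_m$, with $m\ge 1$, and let $\sigma_i$ be a slope on $T_i$.

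\begin{defn}
A \emph{$\sigma$-surface} in $X$ is either a properly embedded disk whose boundary is $\sigma_i\subset T_i$ for some $i$, or a properly embedded annulus whose boundary curves are $\sigma_i\subset T_i$ and $\sigma_j\subset T_j$ for some $i\neq j$.
\end{defn}

For slopes $s^n$ and $\sigma$ on a torus, write $s^n\to\sigma$ if $s^n\ne\sigma$ for all $n$, and $s^n$ converges to $\sigma$ in the projective line of the real homology of the torus. In that case the lengths of the $s^n$ tend to infinity, and $\Delta(s^n,f)\to\infty$ for each slope $f\neq\sigma$.

This section is devoted to the following proposition. Its proof is a standard kind of analysis of the JSJ decomposition; compare \cite{Gordon}, which treats fillings that give $S^3$.

\begin{prop}\label{prop:constant}
Suppose that $s_i^n\to\sigma_i$ for each $i$, and that $X(s_1^n,\dots,s_m^n)$ is homeomorphic to a fixed manifold $Y$ for every $n$. Then $X$ contains a $\sigma$-surface.
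\end{prop}

In Subsection~\ref{ssec:Seifert} we collect the facts about Seifert manifolds that we need. The proof is given in Subsection~\ref{ssec:constant}.

\subsection{Seifert manifolds}\label{ssec:Seifert}

On each boundary torus of a Seifert manifold, fix a basis $e,f$ of first homology with $f$ the fiber. A slope $ae+bf$ with $a\ne0$ has \emph{multiplicity} $|a|$ and \emph{coefficient} $b/a$. The following facts are part of the classification of Seifert manifolds; see \cite[Chapter 2]{Hatcher}.

\begin{itemize}
\item[(S1)] The fibration extends over the filling along such a slope, and the core is a fiber of multiplicity $|a|$. If all boundary tori are filled, the Euler number is a constant plus a signed sum of the coefficients of the filling slopes.

\item[(S2)] Suppose that all boundary tori but one are filled. If the result is a solid torus, then the coefficient of its meridian is a constant plus a signed sum of the coefficients of the filling slopes. If the result is the twisted $I$-bundle over the Klein bottle, the same holds for the fiber of its other fibration.

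\item[(S3)] A Seifert manifold with nonempty boundary has a unique fibration up to isotopy, unless it is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. The last of these has two fibrations, over $D^2(2,2)$ and over the M\"obius band.

\item[(S4)] A closed manifold other than $S^3$, $S^1\times S^2$ and the lens spaces has only finitely many Seifert fibrations up to isomorphism.
\end{itemize}

The Euler number of a fibration of $S^1\times S^2$ is $0$. That of a fibration of $S^3$ or a lens space is at most the order of the fundamental group in absolute value. Together with (S4), this gives:

\begin{itemize}
\item[(S5)] The Euler numbers of the Seifert fibrations of a given closed manifold are bounded.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:constant}}\label{ssec:constant}

We pass to subsequences freely. Let $X_1$ be a prime summand of $X$ with nonempty boundary. Its fillings are connected summands of $Y$, so along a subsequence they are all homeomorphic. A $\sigma$-surface in $X_1$ gives one in $X$. We may therefore assume that $X$ is irreducible.

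If $X$ is a solid torus with meridian $\mu$, then $\Delta(s_1^n,\mu)$ is determined by $H_1(Y)$, so $\mu=\sigma_1$. If $X=T^2\times I$, then $\Delta(s_1^n,s_2^n)$ is determined by $H_1(Y)$, so the product structure takes $\sigma_1$ to $\sigma_2$. In both cases there is a $\sigma$-surface.

Otherwise $\partial X$ is incompressible. Each JSJ piece of $X$ is hyperbolic or Seifert, and none is a solid torus or $T^2\times I$. No choice of fibrations makes the fibers agree across a JSJ torus. We argue by induction on the number of pieces, and assume for a contradiction that $X$ has no $\sigma$-surface.

Fix a fibration on each Seifert piece, using the one over $D^2(2,2)$ for a twisted $I$-bundle. Call $T_i$ \emph{vertical} if it lies in a Seifert piece and $\sigma_i$ is the fiber. A piece contains at most one vertical torus, since two would be joined by a vertical annulus, which is a $\sigma$-surface. If $T_i$ is vertical, the coefficient of $s_i^n$ tends to infinity in absolute value. If $T_i$ lies in a Seifert piece and is not vertical, the coefficient of $s_i^n$ converges and its multiplicity tends to infinity.

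\begin{claim}\label{clm:torus}
$X$ has at least one JSJ torus.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:torus}.}
If $X$ were hyperbolic, then by Thurston's Dehn surgery theorem and Mostow rigidity, $Y$ would be a closed hyperbolic manifold with arbitrarily short geodesics.

Suppose that $X$ is Seifert. If it has a vertical torus, then by (S1) the Euler numbers of the induced fibrations of $Y$ are unbounded, contradicting (S5). If it has none, then all the filling slopes have large multiplicity. The base orbifold of $X$ is $D^2(2,2)$ or has negative Euler characteristic. So for large $n$ the base orbifold of the filled manifold is $S^2(2,2,a)$ with $a\geq3$, or is hyperbolic. Then $\pi_1(Y)$ is nonabelian, while $Y$ has fibrations with unbounded multiplicities. This contradicts (S4).
\hfill$\square$ (Claim~\ref{clm:torus})

\medskip

For a JSJ piece $W$, let $W(n)$ be the result of filling along $s_i^n$ each $T_i$ contained in $W$. By Claim~\ref{clm:torus}, $W(n)$ has nonempty boundary. For large $n$ it is hyperbolic or Seifert according as $W$ is.

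\begin{claim}\label{clm:solid}
For large $n$, no $W(n)$ is a solid torus.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:solid}.}
Suppose that $W(n)$ is a solid torus for infinitely many $n$. Then $W$ is Seifert, with exactly one boundary torus $T'$ not in $\partial X$. Since $W$ is not a solid torus or $T^2\times I$, the number of its exceptional fibers plus the number of its filled tori is at least two. As $W(n)$ has at most one exceptional fiber, some filling slope has multiplicity one. So $W$ contains a vertical torus $T_i$.

Let $t^n$ be the meridian of $W(n)$, and let $f$ be the fiber of $W$ on $T'$. By (S2), $t^n\to f$. Let $X'$ be the closure of $X\setminus W$. It has fewer JSJ pieces than $X$, and filling it along $t^n$ and the remaining $s_j^n$ gives $Y$. By induction $X'$ contains a $\sigma$-surface, where the slope chosen on $T'$ is $f$. If this surface meets $T'$, extend it by a vertical annulus in $W$ from $T'$ to $T_i$. In either case we obtain a $\sigma$-surface in $X$, a contradiction.
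\hfill$\square$ (Claim~\ref{clm:solid})

\medskip

Thus every $W(n)$ is irreducible with incompressible boundary. After passing to a subsequence, each $W(n)$ is homeomorphic to $T^2\times I$ either for all $n$ or for none. In the first case call $W$ \emph{thin}. A thin piece is the product of a pair of pants with a circle, and its one filled torus is vertical. The product structure on $W(n)$ identifies the other two tori by a fixed map composed with the $k(n)$-th power of the Dehn twist along the fiber, where $|k(n)|\to\infty$.

Consider a maximal chain of consecutive thin pieces. Use the fixed maps to identify its tori with one another. Let $f_1,\dots,f_l$ be the fibers, so that $f_j\ne f_{j+1}$ as slopes. The identification from one end of the chain to the other is $D_l\cdots D_1$, where
\[
D_j(u)=u+k_j(n)\,(f_j\cdot u)\,f_j .
\]
Let $u\ne f_1$ and $v\ne f_l$ be slopes. Then $v\cdot D_l\cdots D_1(u)$ is a polynomial of degree one in each $k_j$. The coefficient of $k_1\cdots k_l$ is
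\[
(v\cdot f_l)(f_l\cdot f_{l-1})\cdots(f_2\cdot f_1)(f_1\cdot u)\ne0 .
\]
Therefore
\begin{equation}\label{eq:chain}
\Delta\bigl(v,D_l\cdots D_1(u)\bigr)\longrightarrow\infty .
\end{equation}
If the chain closes up, then $Y$ is a torus bundle. The trace of its monodromy is again of degree one in each $k_j$, and the top coefficient is, up to sign, the product of the distances between cyclically consecutive fibers. So the trace is unbounded, and hence so is the order of the torsion of $H_1(Y)$. This is impossible. So each chain has both ends on pieces that are not thin.

\begin{claim}\label{clm:JSJ}
For large $n$, the manifolds $W(n)$ with $W$ not thin are the JSJ pieces of $Y$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{clm:JSJ}.}
These manifolds are hyperbolic or Seifert, they have incompressible boundary, and none is $T^2\times I$. It remains to check that no fibrations agree across a torus or across a chain.

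By (S2) and (S3), every fiber slope of $W(n)$ either is a fiber slope of $W$ or converges to one as $n\to\infty$. Indeed, a piece that becomes a twisted $I$-bundle only after filling must contain a vertical torus. For two directly adjacent pieces, the limiting slopes are different. Across a chain, $D_1$ takes a sequence of slopes with limit other than $f_1$ to a sequence with limit $f_1$, and similarly for $D_2,\dots,D_l$. So the fibers from the first end arrive near $f_l$, which differs from the limiting slopes at the second end.
\hfill$\square$ (Claim~\ref{clm:JSJ})

\medskip

The hyperbolic pieces of $Y$ do not contain arbitrarily short geodesics, and its Seifert pieces have bounded multiplicities. By Claim~\ref{clm:JSJ}, every $T_i$ is therefore vertical.

Call a slope on a boundary torus of a JSJ piece of $Y$ \emph{distinguished} in either of two cases. The piece is Seifert and the slope is the fiber of one of its fibrations; or the piece is hyperbolic and the slope is no longer than the second shortest slope on that cusp. There are finitely many distinguished slopes, and they are preserved by homeomorphisms.

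Suppose that there is a chain of thin pieces. At its two ends we can choose distinguished slopes $u\neq f_1$ and $v\neq f_l$, independent of $n$. By \eqref{eq:chain}, the distances between distinguished slopes across the JSJ tori of $Y$ are unbounded, which is absurd.

So there are no thin pieces. Let $W$ be the piece containing $T_1$. On each boundary torus of $W(n)$, choose a slope that is distinguished for the piece on the other side, is not the fiber of $W$, and is independent of $n$. Filling $W(n)$ along these slopes gives a closed Seifert manifold. It belongs to a finite list determined by $Y$. But by (S1) its Euler number is unbounded as $n\to\infty$, since $T_1$ is vertical. This contradicts (S5), and completes the proof of Proposition~\ref{prop:constant}. \qed

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:three}}\label{sec:proof}

We return to the setting of Definition~\ref{def:twist}. Twisting slopes give $\sigma$-surfaces by the following theorem of McCullough.

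\begin{thm}[{\cite[Theorem 1]{McCullough}}]\label{thm:McC}
Suppose that a homeomorphism of a compact orientable $3$-manifold restricts on the boundary to a product of nonzero powers of Dehn twists along disjoint, essential, pairwise non-isotopic curves $C_1,\dots,C_m$. Then each $C_i$ either bounds a disk in the manifold or cobounds an annulus with some $C_j$, $j\neq i$.
\end{thm}

\subsection{The classes of the $\sigma$-surfaces}

Since $N$ is a link exterior in $S^3$, the boundary map $H_2(N,\partial N)\to H_1(\partial N)$ is injective. We identify $H_2(N,\partial N)$ with its image $\Lambda$, which is the kernel of $H_1(\partial N)\to H_1(N)$. The intersection form of $\partial N$ vanishes on $\Lambda$.

Let $\Sigma\subset H_1(\partial N)$ be the $m$-dimensional subspace spanned by $\sigma_1,\dots,\sigma_m$, and set
\[
U=\Lambda\cap\bigl(\Sigma\oplus H_1(T)\bigr),\qquad U_0=\Lambda\cap\Sigma\subset V .
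\]
Let $\pi\colon U\to H_1(T)$ be the projection; its kernel is $U_0$. The intersection form vanishes on both $\Lambda$ and $\Sigma$, so it vanishes on $\pi(U)$. Hence
\begin{equation}\label{eq:rank}
\dim\pi(U)\le1 .
\end{equation}

Orient a $\sigma$-surface in $N(\delta)$, and isotope it to meet the filling solid torus in meridian disks. Its intersection with $N$ represents a class in $U$ of the form
\begin{equation}\label{eq:class}
\pm\sigma_i+w\delta\qquad\text{or}\qquad \pm\sigma_i\pm\sigma_j+w\delta\quad(i\neq j),
\end{equation}
for some integer $w$. Let $A_\delta\subset U$ be the span of all these classes, and let $A_\delta^0=A_\delta\cap U_0$.

\begin{lem}\label{lem:A}
\mbox{}
\begin{enumerate}
\item $A_\delta^0\subset Z_\delta$ for every slope $\delta$.
\item If $N(\delta)$ contains a $\sigma$-surface, then $\dim A_\delta\ge1$. If $\delta$ is a twisting slope, then $\dim A_\delta\ge m/2$.
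\item There is at most one slope $\delta$ with $A^0_\delta\ne A_\delta$, and for that slope $\dim A_\delta^0=\dim A_\delta-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since \eqref{eq:restrict} is injective, a class in $A_\delta^0$ corresponds to a linear combination of classes of disks and annuli in $N(\delta)$. Such a combination has Thurston norm zero.

(2) The classes \eqref{eq:class} are nonzero, which gives the first statement. For the second, choose a basis of $A_\delta$ from among these classes. By Theorem~\ref{thm:McC}, every $\sigma_i$ occurs in some element of $A_\delta$, and hence in some element of the basis. Each basis element involves at most two of the $\sigma_i$.

(3) We have $\pi(A_\delta)\subset\Q\delta$, and different slopes span different lines. Now apply \eqref{eq:rank}.
\end{proof}

Combining this with Section~\ref{sec:norm} gives the inequality on which both theorems rest.

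\begin{lem}\label{lem:count}
Let $\delta_1,\dots,\delta_k$ be distinct slopes on $T$. Then
\[
\dim A_{\delta_1}+\dots+\dim A_{\delta_k}\le m+1 .
\]
If equality holds, then some $\delta_j$ is zero in $H_1(N)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:A}(1) and Theorem~\ref{thm:independent}, the subspaces $A^0_{\delta_j}\subset U_0$ are linearly independent. So Lemma~\ref{lem:A}(3) gives
\[
\sum_j\dim A_{\delta_j}\ \le\ 1+\sum_j\dim A^0_{\delta_j}\ \le\ 1+\dim U_0\ \le\ 1+m .
\]
Suppose that equality holds throughout. Then $U_0=\Sigma$, so $\Sigma\subset\Lambda$. Moreover some $A_{\delta_j}$ contains a class $y+w\delta_j$ with $y\in\Sigma$ and $w\neq0$. It follows that $\delta_j\in\Lambda$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M_n(\delta_n)\cong Y$ for infinitely many $n$, where $\delta_n\notin\{\infty,r\}$. Since $\sigma_i\ne\mu_i$ and $a_i\ne0$, we have $\tau^n(\mu_i)\to\sigma_i$ as $|n|\to\infty$.

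If the $\delta_n$ took infinitely many values, then along a subsequence $Y$ would be obtained from $N$ by filling every cusp along longer and longer slopes. By Thurston's Dehn surgery theorem, $Y$ would be a closed hyperbolic manifold with arbitrarily short geodesics. So we may assume that $\delta_n=\delta$ is constant.

By Proposition~\ref{prop:constant}, $N(\delta)$ contains a $\sigma$-surface. By Lemma~\ref{lem:A}(2),
\[
\dim A_\infty+\dim A_r+\dim A_\delta\ \ge\ \frac m2+\frac m2+1 .
\]
So equality holds in Lemma~\ref{lem:count}, and one of the slopes $\infty,r,\delta$ is zero in $H_1(N)$. That slope is then zero in $H_1(M_n)$ for every $n$, so the corresponding filling of $M_n$ has positive first Betti number. But for our values of $n$, the three fillings are $S^3$, the $r$-surgery on $K$ with $r\neq0$, and $Y$. All three are rational homology spheres. This contradiction proves the first statement.

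The second statement follows, since every nonzero surgery on a knot in $S^3$ is a rational homology sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If there are three twisting slopes, then Lemma~\ref{lem:A}(2) and Lemma~\ref{lem:count} give $3m/2\le m+1$. Hence $m\le2$.
\end{proof}

\begin{ex}
For each integer $r\neq-2$, the first family of knots with a common $r$-surgery in \cite[Section 2]{AJLO} comes from a hyperbolic link for which $\infty$ and $r$ are twisting slopes. If also $r\ne0$, then by Theorem~\ref{thm:main} no infinite subfamily has another nonzero surgery in common.
\end{ex}

\begin{rem}\label{rem:limits}
The manifolds $M_n(\delta)$ can be independent of $n$ without $\delta$ being a twisting slope. For instance, $L_1$ and $L_2$ may cobound an annulus, while $L_3$ and $L_4$ cobound one only after the surgeries on $L_1$ and $L_2$ have been cancelled. Proposition~\ref{prop:constant} then supplies one class in $A_\delta$, rather than $m/2$ of them. Our count allows this for one of the three fillings, but not for two. This is why Theorem~\ref{thm:main} does not cover all families of bounded volume.
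\end{rem}

A negative answer to the following question would remove from Theorem~\ref{thm:main} both the restriction to nonzero slopes and the assumption that the common surgery comes from a twisting slope.

\begin{question}
Can $N(\delta)$ contain a $\sigma$-surface for three different slopes $\delta$?
\end{question}

\end{document}
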